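\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}{Theorem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\NO}{{Newton--Okounkov }}

\begin{document}

\title{Recovering a surface and its ground field\\ from local positivity}
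\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \NO bodies of a divisor at a point of a surface measure its local
positivity. By work of Jow and Ro\'e, on a given surface they determine
the numerical class of an ample divisor.

We show that local positivity also determines the surface and the field
over which it is defined. Each pair of points infinitely near to a fixed
point $O$ gives a plane convex body, formed by the pairs of vanishing
orders of the effective divisors in an ample class. In characteristic
zero, we prove that every bijection of sets of infinitely near points
which preserves these bodies comes from a unique isomorphism of schemes.
The bijection is not assumed to respect any algebraic, topological or
combinatorial structure. The corresponding statement for the bodies of
single flags is false on every complex surface.
\end{abstract}

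\section{Introduction}

\paragraph{\NO bodies}
Let $X$ be a smooth projective surface and $D$ a big divisor on it.
A curve $Y$ on a smooth birational model $\pi:\tilde X\to X$, together
with a smooth point $q\in Y$, defines a valuation $(\nu_1,\nu_2)$ of rank
two. Here $\nu_1$ is the order along $Y$, and $\nu_2$ is the order at $q$
of the restriction to $Y$ of what remains after removing $\nu_1Y$. The
closure of the set of its values on effective $\Q$-divisors numerically
equivalent to $D$ is the \NO body $\Delta_{(Y,q)}(D)$ of
R.~Lazarsfeld--M.~Musta\c{t}\u{a} \cite{LM} and
K.~Kaveh--A.~Khovanskii \cite{KK}.

A basic question is how much can be recovered from these bodies.
S.-Y.~Jow \cite{Jow} recovered the numerical class of $D$.
A.~K\"uronya and V.~Lozovanu \cite{KL} read base loci and Seshadri
constants at a point $O$ from the flags centered there. J.~Ro\'e
\cite{Roe} proved that these flags record exactly the numerical class of
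the positive part of $D$ and the components of its negative part through
$O$, and S.~R.~Choi, J.~Park and J.~Won \cite{CPW} extended his theorem
to higher dimension. The Picard number of a surface can be read from its
polygons as well \cite{Yu}.

In the theorems of Jow and Ro\'e the two divisors to be compared lie on
the same variety. In this paper the surface is unknown, and so are the
local ring at $O$ and the ground field. We are given only a family of
convex bodies, indexed by the pairs of elements of an abstract set.

\paragraph{Infinitely near points}
Throughout, $X$ is a smooth projective surface over an algebraically
closed field $k$ of characteristic zero, $O\in X$ is a closed point, and
$\m$ is the maximal ideal of $\widehat\O_{X,O}$. We follow \cite{Cas} for
infinitely near points.

Let $\N$ be the set of points equal or infinitely near to $O$, and write
$q\le p$ if $p$ is equal or infinitely near to $q$. The exceptional curve
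of the blowup of $p$ is $E_p$, its valuation is $v_p=\ord_{E_p}$, and
$E=E_O$. We write $p\to q$ if $p$ is \emph{proximate} to $q$, that is, if
it lies on $E_q$ or on a strict transform of $E_q$. A point proximate to
two points is \emph{satellite}, and the others are \emph{free}.

A \emph{germ} is an effective divisor on
$\operatorname{Spec}\widehat\O_{X,O}$, and a \emph{branch} is a prime
germ. Branches correspond bijectively to the chains $O=p_0<p_1<\cdots$,
with $p_{i+1}\in E_{p_i}$, that contain finitely many satellite points.
Let $m_p(B)$ be the multiplicity at $p$ of the strict transform of a germ
$B$. The relations $v_p=m_p+\sum_{p\to q}v_q$ give
\begin{equation}\label{eq:noether}
 v_p(B)=\sum_{q}n_{pq}\,m_q(B)
\end{equation}
for integers $n_{pq}\ge0$, with $n_{pp}=1$, and with $n_{pq}>0$ exactly
when $q\le p$. A \emph{curvette} at $p$ is a branch whose strict
transform is smooth and meets $E_p$ transversely at a free point. Its
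multiplicity at $q\le p$ is $n_{pq}$.

\paragraph{Bodies of pairs of points}
\begin{Def}
Let $L$ be an ample divisor on $X$. For $p,q\in\N$, the \emph{body of the
pair} $(p,q)$ is the compact convex set
\[
 \Delta_{p,q}(L)=\overline{\{(v_p(D),v_q(D))\mid
 D \text{ effective $\Q$-divisor},\ D\equiv L\}}\subset\R^2 .
\]
\end{Def}

This is the \NO construction with two divisorial valuations in place of
the two components of a flag valuation. It can be expressed through the
usual bodies. If $p\ne q$ and $\pi$ is a model containing $E_p$ and
$E_q$, the second coordinates of the points of $\Delta_{p,q}(L)$ with
first coordinate at least $s\ge0$ form the projection to the first axis
of any body of $\pi^*L-sE_p$ whose flag starts with $E_q$, as long as
this divisor is big. The largest value of $|x-y|$ on $\Delta_{p,q}(L)$ is
the distance $d_\infty(v_p,v_q)$ of S.~Boucksom and M.~Jonsson \cite{BJ}.

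\paragraph{The main results}
We consider a second surface $X'$, over a second algebraically closed
field $k'$ of characteristic zero, and mark the objects attached to it
with a prime.

\begin{Teo}\label{teo:main}
Let $L,L'$ be ample divisors on the smooth projective surfaces $X,X'$,
let $O\in X$ and $O'\in X'$ be closed points, and let $\Phi:\N\to\N'$ be
a bijection of sets. The following are equivalent:
\begin{enumerate}
 \item\label{it:bodies}
 $\Delta_{p,q}(L)=\Delta_{\Phi p,\Phi q}(L')$ for all $p,q\in\N$.
 \item\label{it:iso}
 $\Phi$ is induced by an isomorphism of schemes $\theta:X\to X'$ with
 $\theta(O)=O'$ and $\theta^*L'\equiv L$.
\end{enumerate}
In that case $\theta$ is unique, and it induces an isomorphism of fields
$k\cong k'$.
\end{Teo}

Thus the symmetry group of the family of bodies is the group of
automorphisms of the scheme $X$ that fix $O$ and the numerical class of
$L$. For the plane, it is the stabilizer of a point in the group of
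semilinear projective transformations. When $X=X'$ and $\Phi$ is the
identity, the conclusion is $L\equiv L'$, as in \cite{Roe}.

The theorem cannot be proved by looking at the local ring alone. The
shape of the bodies near the origin only records the proximity relations
(lemma \ref{lem:tree}), and as an abstract structure these depend only on
the cardinality of $k$. The field has to be found in the constraints that
global curves impose on germs. Moreover, it is necessary to use pairs:

\begin{Teo}\label{teo:single}
Let $k=\CC$. For every $X$, $L$ and $O$ there is a permutation $\Phi$ of
$\N$ which preserves the order and the proximity relations, satisfies
\[
 \Delta_{(E_p,q)}(L)=\Delta_{(E_{\Phi p},\Phi q)}(L)
 \quad\text{for all } p\in\N,\ q\in E_p,
\]
and is not induced by any automorphism of the scheme $X$.
\end{Teo}

The implication $\eqref{it:iso}\Rightarrow\eqref{it:bodies}$ in theorem
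\ref{teo:main} is clear. For the converse we show that $\Phi$ preserves,
in turn,
\[
 \text{proximity},\quad \text{algebraic curves},\quad
 \text{linear systems},\quad \text{the field},\quad
 \text{the surface}.
\]
The third step is the hardest. The bodies are numerical invariants, so a
priori they do not distinguish a linear system from its twists by
numerically trivial bundles, and they do not see components which miss
$O$. We construct pairs of curves that meet almost entirely at $O$, and
use Reider's method to show that such contact excludes every nontrivial
twist. In the fourth step, linear systems are cut down to pencils by a
long curvilinear scheme. These pencils give projectivities between
exceptional curves, which generate $\PGL_2(k)$.

Theorem \ref{teo:main} is a reconstruction theorem in the spirit of
F.~Bogomolov--Yu.~Tschinkel \cite{BT} and of J.~Koll\'ar, M.~Lieblich,
M.~Olsson and W.~Sawin \cite{KLOS}. The plan of recovering linear
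equivalence first and the field afterwards comes from \cite{KLOS}. There
one is given all the points and curves of the variety with their
incidences, while here every valuation is centered at the same point.
Approaching a curve through the points infinitely near to $O$ on one of
its branches is an idea of \cite{Roe}; see also \cite{CFKLRS}.

\paragraph{Big divisors and positive characteristic}
Unlike \cite{Roe}, we treat only ample divisors, smooth surfaces and
characteristic zero. For a big divisor one can expect at most a
birational statement, since blowing up away from $O$ changes no body. The
characteristic is used in lemma \ref{lem:interpolation} and in the
theorems of Bertini, Kodaira and Bogomolov.

\section{Proofs}\label{sec:proofs}

Until the last paragraph, $\Phi$ is a bijection satisfying condition
\eqref{it:bodies} of theorem \ref{teo:main}. This hypothesis is
symmetric, so whatever we prove for $\Phi$ holds for $\Phi^{-1}$.
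A \emph{prime curve} is a reduced and irreducible curve. Sections of line
bundles are viewed in $\widehat\O_{X,O}$ through a local trivialization,
and $(f\cdot\beta)$ denotes intersection multiplicity with a branch
$\beta$.

\paragraph{Equality of bodies implies equality of proximity relations}
The formula \eqref{eq:slope} below is a standard fact on the valuative
tree \cite{FJ}; we include the argument.

\begin{Lem}\label{lem:tree}
$\Phi$ preserves the order, the proximity relations and the numbers
$n_{pq}$.
\end{Lem}

\begin{proof}
Put $\langle p,q\rangle=\sum_u n_{pu}n_{qu}$, and let $s(p,q)$ be the
infimum of $y/x$ over the points $(x,y)\in\Delta_{p,q}(L)$ with $x>0$. We
claim that
\begin{equation}\label{eq:slope}
 s(p,q)=\langle p,q\rangle/\langle p,p\rangle .
\end{equation}
The values of $v_p$ and $v_q$ on any germ are attained by a member of
some $|dL|$. So $s(p,q)$ is the infimum of $v_q(B)/v_p(B)$ over nonzero
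germs $B$. On a model containing $E_p$ and $E_q$, let $Z$ and $Z_p$ be
the exceptional parts of the pullbacks of $B$ and of a general curvette
at $p$. By \eqref{eq:noether}, $E_q$ has coefficient $\langle p,q\rangle$
in $Z_p$. The divisor $Z-\frac{v_p(B)}{\langle p,p\rangle}Z_p$ is
supported on the exceptional components other than $E_p$, and has
nonpositive intersection with each of them. By negative definiteness it
is effective. Hence
$v_q(B)/v_p(B)\ge\langle p,q\rangle/\langle p,p\rangle$, with equality
for the curvette.

By \eqref{eq:slope}, $s(O,q)=n_{qO}\ge1$ for all $q$, whereas $s(p,O)<1$
for $p\ne O$. So $\Phi O=O'$. Since $\langle p,p\rangle=s(O,p)/s(p,O)$,
all the numbers $\langle p,q\rangle$ are preserved.

The vectors $n_p=(n_{pq})_q$ form a basis of the free abelian group
$\Z^{(\N)}$. Therefore $n_p\mapsto n_{\Phi p}$ is an isometry
$\Z^{(\N)}\to\Z^{(\N')}$ for the standard scalar products. It permutes
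the coordinate vectors up to sign, and the signs are positive because
$n_{pq}\ge0$ and $n_{qq}=1$. Thus $n_{\Phi p,\psi q}=n_{pq}$ for some
bijection $\psi$. In particular $\psi$ maps $\{q\le p\}$ onto
$\{q'\le\Phi p\}$. Inclusions among these sets define the order, so
$\Phi$ preserves the order, and then $\psi=\Phi$ by induction on the
number of predecessors. Finally, the proximity relations are read from
the $n_{pq}$, because $n_p-\sum_{p\to q}n_q$ is the $p$-th coordinate
vector.
\end{proof}

Consequently $\Phi$ induces a bijection between branches, which we extend
additively to germs. The multiplicities of a branch are determined by the
proximity relations in its chain. So
\[
 m_{\Phi p}(\Phi B)=m_p(B),\qquad v_{\Phi p}(\Phi B)=v_p(B),
\]
and by Noether's formula $\Phi$ preserves intersection multiplicities of
germs.

Let $J_N$ be the variety of $N$-jets of smooth branches, given in
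suitable coordinates by $y=a_1x+\dots+a_Nx^N$. Its points are the chains
$p_1<\dots<p_N$ of free points with $p_1\in E$ and $p_{i+1}\in E_{p_i}$.
We have $J_1=E$, and $J_{N+1}\to J_N$ is a bundle of affine lines. The
map $\Phi$ gives compatible bijections of sets $\Phi_N:J_N\to J'_N$.

\begin{Lem}\label{lem:generic}
If $T\subset J_N$ and $T'\subset J'_N$ are dense open subsets, then
$\Phi_N(T)$ meets $T'$.
\end{Lem}

\begin{proof}
For $N=1$ both sets are cofinite. For $N>1$, by induction there is a jet
in the image of $T$ in $J_{N-1}$ which corresponds to a jet in the image
of $T'$. The sets $T$ and $T'$ are cofinite in the lines over these two
jets, and $\Phi_N$ is a bijection between these lines.
\end{proof}

\paragraph{Equality of bodies implies that algebraic curves correspond}
For a branch $\beta$ and a $\Q$-divisor $D$, let $\ord_\beta(D)$ be the
coefficient of $\beta$ in the germ of $D$. It vanishes for all $D$ unless
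$\beta$ lies on a prime curve.

\begin{Lem}\label{lem:limit}
Let $p_0<p_1<\cdots$ be the chain of a branch $\beta$. Then
$v_{p_i}(D)/i$ converges to $\ord_\beta(D)$, uniformly over all effective
$\Q$-divisors $D\equiv L$.
\end{Lem}

\begin{proof}
Let $\epsilon_j$ be the supremum of $m_{p_j}(C)/(L\cdot C)$ over prime
curves $C$ not containing $\beta$. It is finite because $L$ is ample, and
it is nonincreasing in $j$. We claim that it tends to zero.

Otherwise there are $c>0$ and such curves $C_j$ with
$m_{p_j}(C_j)\ge c\,L\cdot C_j$. By the Hodge index theorem there is a
constant $c_0$ such that every prime curve satisfies
\[
 \sum_{p} m_p(C)(m_p(C)-1)\le 2p_a(C)\le c_0(L\cdot C)^2 .
\]
Multiplicities do not increase along a chain, so $m_{p_j}(C_j)\ge2$
implies $jc^2/2\le c_0$. For large $j$ we thus have $m_{p_j}(C_j)=1$ and
$L\cdot C_j\le1/c$. Then the $C_j$ lie in finitely many numerical
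classes. On the other hand, infinitely many of them are distinct, since
none contains $\beta$, and $C_i\cdot C_j\ge\min\{i,j\}$ when
$C_i\ne C_j$. This is a contradiction.

It follows that $0\le m_{p_j}(D)-\ord_\beta(D)\le\epsilon_jL^2$ for all
$j$ beyond a bound independent of $D$. Also, all the $m_{p_j}(D)$ are
uniformly bounded. For large $i$, $\beta$ is a curvette at $p_i$, so
$v_{p_i}(D)=\sum_{j\le i}m_{p_j}(\beta)\,m_{p_j}(D)$. As
$m_{p_j}(\beta)=1$ for large $j$, the lemma follows.
\end{proof}

\begin{Lem}\label{lem:curves}
$\Phi$ induces a bijection $C\mapsto\Phi C$ from prime curves through $O$
to prime curves through $O'$, compatible with their germs. Moreover
$C\equiv bL$ if and only if $\Phi C\equiv bL'$.
\end{Lem}

\begin{proof}
Let $\beta,\gamma$ be branches with chains $(p_i),(q_i)$. By lemma
\ref{lem:limit}, the sets $\frac1i\Delta_{p_i,q_i}(L)$ converge in the
Hausdorff metric to the closure $\Delta_{\beta,\gamma}$ of the set of
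pairs $(\ord_\beta D,\ord_\gamma D)$. Hence
$\Delta_{\beta,\gamma}=\Delta_{\Phi\beta,\Phi\gamma}$. Since $L$ is
ample, $\beta$ lies on a curve if and only if
$\Delta_{\beta,\beta}\ne\{0\}$. Two such branches lie on the same prime
curve if and only if $\Delta_{\beta,\gamma}$ is contained in the
diagonal. This proves the first assertion.

Suppose that $\beta,\gamma$ lie on distinct prime curves $C,B$, and let
$s,t\ge0$. Then $L-sC-tB$ is pseudoeffective if and only if
$\Delta_{\beta,\gamma}$ has a point $(x,y)$ with $x\ge s$ and $y\ge t$.
So $\Phi$ preserves this property.

Now let $C\equiv bL$. Choose a small rational $s>0$ such that
$M'=(L'-s\Phi C)/(1-sb)$ is ample. For all $B\ne C$ and $t\ge0$, each of
the classes $M'-t\Phi B$ and $L'-t\Phi B$ is pseudoeffective exactly when
$L-tB$ is. We can choose $B$ and $t$ with $t\Phi B\equiv L'$, and also
with $t\Phi B\equiv M'$. So both $M'-L'$ and $L'-M'$ are pseudoeffective.
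Thus $M'\equiv L'$, which means $\Phi C\equiv bL'$.
\end{proof}

From now on we fix a prime curve $G\in|bL|$, smooth at $O$, for some
$b>0$, and we put $G'=\Phi G$. Then $G'\equiv bL'$ is prime, ample and
smooth at $O'$. Let $g,g'$ be the sections defining $G,G'$.

\paragraph{Interpolation along a general branch}
General curvilinear schemes impose independent conditions on any linear
system \cite{CM}. We need a version in which the support is the given
point $O$. The proof differentiates with respect to parameters, as in
\cite{Xu}. We say that a property holds for a \emph{general} smooth
branch if it holds for all those whose jet lies in a dense open subset of
some $J_N$.

\begin{Lem}\label{lem:interpolation}
Let $W\subset k[[x,y]]$ be a nonzero subspace of finite dimension, and
let $m$ be the least multiplicity of its elements. Assume that
\begin{equation}\label{eq:nogaps}
 \dim W/(W\cap\m^l)\ge l-m\quad\text{whenever } W\cap\m^l\ne0 .
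\end{equation}
Then for a general smooth branch $\gamma$ and all $l\ge m$,
\[
 \dim\{f\in W\mid (f\cdot\gamma)\ge l\}=\max\{0,\ \dim W+m-l\}.
\]
\end{Lem}

\begin{proof}
The assertion amounts to the nonvanishing of finitely many polynomials in
the coefficients of $\gamma$. So it suffices to prove it for
$\gamma(x)=\sum_{j\ge1}a_jx^j$ over the field $K=k(a_1,a_2,\dots)$, where
the $a_j$ are indeterminates. Let $W^l\subset W\otimes K$ be defined by
$f(x,\gamma)\equiv0 \bmod x^l$. Then $W^m=W\otimes K$, and $W^l$ has
codimension at most one in $W^{l-1}$. Suppose that $W^{l-1}=W^l\ne0$ for
some $l>m$. Then $W^l$ has codimension at most $l-1-m$ in $W\otimes K$.

Let $\partial_j=\partial/\partial a_j$ act on $W\otimes K$ through $K$.
For $f\in W^l$ we have
\[
 (\partial_jf)(x,\gamma)\equiv-x^jf_y(x,\gamma)\mod x^l .
\]
If $f_y(x,\gamma)$ had order $o\le l-2$, then $\partial_{l-1-o}f$ would
lie in $W^{l-1}$ and not in $W^l$. So its order is at least $l-1$, and
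$W^l$ is stable under every $\partial_j$. In characteristic zero this
implies that $W^l$ is defined over $k$, as one sees by differentiating a
basis in reduced echelon form. For $f\in W$, the order of $f(x,\gamma)$
is the multiplicity of $f$. Hence $W^l=(W\cap\m^l)\otimes K$, which
contradicts \eqref{eq:nogaps}.
\end{proof}

For $d\gg0$, condition \eqref{eq:nogaps} holds in the following two
cases:
\begin{itemize}
 \item[(a)] $W=H^0(dG)\cap\ib$, where $\ib$ is any ideal containing a
 fixed power of $\m$;
 \item[(b)] $g\cdot(H^0((d-1)G)\cap\m^{m-1})\subset W\subset
 H^0(dG)\cap\m^m$, with $m$ fixed.
\end{itemize}
Indeed, since $G$ is ample there are $c_1,c_2>0$ such that, with
$l_0=\lfloor c_1d\rfloor$, both $H^0(dG)$ and $H^0((d-1)G)$ map onto
$\widehat\O_{X,O}/\m^{l_0}$, and no nonzero section of $dG$ has
multiplicity above $c_2d$. So $W$ has elements of every multiplicity from
$m$ to $l_0-1$, which gives \eqref{eq:nogaps} for $l\le l_0$. For larger
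$l$ it is enough to note that $\dim W/(W\cap\m^{l_0})$ grows
quadratically with $d$.

Write $\ord\ia$ for the least multiplicity of an element of an ideal
$\ia$. Case (a) gives the following.

\begin{Cor}\label{cor:cut}
Fix positive integers $u,n$, and let $d\gg0$. Given ideals
$\m^n\subset\ib\subset\ia$, put $l=\dim(H^0(dG)\cap\ia)+\ord\ia-u$ and
\[
 U_\gamma=\{f\in H^0(dG)\cap\ia\mid(f\cdot\gamma)\ge l\}.
\]
For a general smooth branch $\gamma$ we have $\dim U_\gamma=u$ and
\[
 \dim U_\gamma\cap\ib=\max\{0,\ u-\dim\ia/\ib+\ord\ib-\ord\ia\}.
\]
\end{Cor}

\paragraph{Correspondence of curves implies correspondence of linear systems}
Our goal in this paragraph is the next statement.

\begin{Pro}\label{pro:linear}
For every $d\ge0$, $\Phi$ maps the set of germs of members of $|dG|$ onto
the set of germs of members of $|dG'|$.
\end{Pro}

Let $\kappa=\max\{p_a(G),p_a(G')\}$. For $e\gg0$, let $\F_e$ be the
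family of prime curves $C\equiv eG$ which have an ordinary node at $O$
and satisfy $(C\cdot G)_O\ge eG^2-\kappa$. Such a curve meets $G$ in at
most $\kappa$ further points, counted with multiplicity. Put
\[
 W_e=\{c\in H^0(eG)\cap\m^2\mid (c\cdot G)_O\ge eG^2-\kappa\},\qquad
 \chi_e=h^0((e-1)G).
\]
The space $W_e$ contains $g\cdot(H^0((e-1)G)\cap\m)$. It also contains a
section not divisible by $g$. Indeed, Riemann--Roch on $G$ gives a
nonzero section with the required contact, Serre vanishing lifts it to
$X$, and subtracting a multiple of $g$ puts it in $\m^2$. Thus
$\dim W_e\ge\chi_e$, and by Bertini's theorem a general member of
$\P(W_e)$ belongs to $\F_e$.

Applying $\Phi$ to such a member gives $eG'^2\ge eG^2-\kappa$ for all
large $e$. By symmetry $G^2=G'^2$. Hence $\Phi$ maps $\F_e$ bijectively
onto $\F'_e$.

Put $\delta=4\kappa+2$. Given $\Lambda\ge\kappa$, we call $C\in\F_e$
\emph{special} if $(B\cdot C)_z>\Lambda$ for some point $z\ne O$ and some
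prime curve $B\ne G$ with $G\cdot B\le\delta$. We make the same
definition on $X'$.

\begin{Lem}\label{lem:special}
There is a $\Lambda$ such that, for all $e\gg0$, the special curves in
$\F_e$ form a family of dimension at most $\chi_e-2$, and those in
$\F'_e$ form a family of dimension at most $\chi'_e-2$.
\end{Lem}

\begin{proof}
The curves $B$ form a bounded family; let $\mu$ bound their
multiplicities. Fix $B$, $z$, the numerically trivial bundle
$\alpha=\O_X(C-eG)$, and the restriction to $G$ of an equation of $C$.
These data depend on a number of parameters which is bounded
independently of $e$ and $\Lambda$. Once they are fixed, $C$ has an
equation $c_0+gh$, with $c_0$ fixed and $h\in H^0((e-1)G+\alpha)$. For
large $e$ this space has dimension $\chi_e$, by Kodaira vanishing and
Riemann--Roch.

If $(B\cdot C)_z>\Lambda$, then $(C\cdot\beta)>\Lambda/\mu$ for one of
the branches $\beta$ of $B$ at $z$. Two sections $h$ with this property
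differ by an element of the subspace defined by
$(h\cdot\beta)>\Lambda/\mu-\delta$. For large $e$, the bundles
$(e-1)G+\alpha$ generate jets of any prescribed order at every point.
Considering the powers of a general local coordinate at $z$, we see that
this subspace has codimension at least $(\Lambda/\mu-\delta)/\mu$. So any
large $\Lambda$ works, on both surfaces.
\end{proof}

We fix such a $\Lambda$. We shall use the following form of Reider's
theorem, due to M.~Beltrametti and A.~J.~Sommese \cite{BS}.
\begin{quote}
\emph{Let $M$ be ample, and let $Y\subset X$ be a finite subscheme of
length $\ell$, with $M^2>4\ell$. Suppose that $Y$ fails to impose
independent conditions on $|K_X+M|$ and is minimal with this property.
Then $Y$ is contained in an effective divisor $B$ with $M\cdot B<2\ell$.}
\end{quote}
(By minimality there is a locally free extension of
$\mathcal I_Y\otimes M$ by $\O_X$. Bogomolov's theorem gives
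$B\supset Y$ with $(M-B)\cdot B\le\ell$ and $2M\cdot B<M^2$. Then
$B^2<M\cdot B/2$ by the Hodge index theorem.)

\begin{Lem}\label{lem:contact}
Let $e\gg0$ and $e\le n\le2e$. Let $C\in\F_e$ be a nonspecial curve, with
equation $c$ and branches $\beta_1,\beta_2$ at $O$. Let $F\ne C$ be a
prime curve with
\[
 F\equiv nG,\qquad (F\cdot\beta_i)\ge n\,(G\cdot\beta_i)\quad(i=1,2).
\]
Then $F\sim nG$, and $F$ has an equation $g^n+ch$ with $h\in H^0(nG-C)$.
\end{Lem}

\begin{proof}
Let $\alpha=\O_X(F-nG)$. Let $Z\subset C$ be the union of the reduced
point $O$ and the divisor cut by $nG$ on $C\setminus\{O\}$. Its length is
at most $2e\kappa+1$. We claim that $Z$ imposes independent conditions on
$|K_X+C-\alpha|$.

If it does not, take a minimal subscheme $Y$ that fails to do so, and let
$\ell$ be its length. We have $(C-\alpha)^2=e^2G^2>4\ell$ for large $e$.
So $Y$ lies on an effective divisor $B$ with $e\,G\cdot B<2\ell$. This
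gives both $G\cdot B\le\delta$ and $\ell>e/2$. In particular $B$ has at
most $\delta$ components, counted with multiplicity. Each of them meets
$C$ with multiplicity at most $\Lambda$ at every point other than $O$.
For $G$ this holds because $\kappa\le\Lambda$, and for the other
components because $C$ is nonspecial. Away from $O$, the scheme $Y$ is
contained in $B\cap C$ and supported on at most $\kappa$ points. Hence
$\ell\le1+\kappa\delta\Lambda$, which is impossible for large $e$.

Let $\mathcal I\subset\O_C$ be the ideal of $Z$. By the claim and
adjunction, the map
\[
 H^1(C,\mathcal I\otimes\omega_C\otimes\alpha^{-1})\longrightarrow
 H^1(C,\omega_C\otimes\alpha^{-1})
\]
is an isomorphism. By Serre duality, so is
$H^0(C,\alpha)\to\operatorname{Hom}(\mathcal I,\alpha|_C)$.

Let $f$ be an equation of $F$. The nonzero rational section $f/g^n$ of
$\alpha|_C$ is regular on each branch of the node. Its product with an
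element of the maximal ideal at $O$ is therefore regular on $C$ at $O$.
So it belongs to $\operatorname{Hom}(\mathcal I,\alpha|_C)$, and hence to
$H^0(C,\alpha)$. It extends to $X$, because $H^1(X,\alpha(-C))=0$. A
numerically trivial bundle with a nonzero section is trivial. Thus
$F\sim nG$, and $f/g^n$ is a nonzero constant on $C$.
\end{proof}

We do not yet know that $\Phi$ preserves nonspecial curves, because this
condition involves points other than $O$. The next lemma gets around the
difficulty by using a jet at $O$ as a system of parameters for the curve.

\begin{Lem}\label{lem:both}
For $e\gg0$ there is a curve $C\in\F_e$ such that $C$ and $\Phi C$ are
both nonspecial, $C\sim eG$ and $\Phi C\sim eG'$.
\end{Lem}

\begin{proof}
By symmetry we may assume that $\chi_e\ge\chi'_e$. Put
$N=\dim W_e-1\ge\chi_e-1$. The quadratic terms of the elements of $W_e$
are the multiples of the linear term of $g$, so
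$\dim W_e\cap\m^3=N-1$. Apply lemma \ref{lem:interpolation}, in case (b),
to $W_e$ and to $W_e\cap\m^3$. For general $\gamma$ we find a nonzero
$c\in W_e$ with $(c\cdot\gamma)\ge N+2$, and it does not lie in $\m^3$.
Its germ is then an ordinary node, with one branch tangent to $G$ and the
other having the same $N$-jet as $\gamma$.

So the rational map $\P(W_e)\dashrightarrow J_N$, which takes the jet of
the branch transverse to $G$, is dominant. Both varieties have dimension
$N$. By lemma \ref{lem:special}, a general jet is therefore the jet of a
nonspecial curve in $\P(W_e)\cap\F_e$. By the same lemma, a general
element of $J'_N$ is not a jet of any special curve in $\F'_e$. Lemma
\ref{lem:generic} now gives $C\in|eG|\cap\F_e$ such that $C$ and
$C'=\Phi C$ are nonspecial.

Let $c,c'$ be their equations. For general $\lambda\in k$, the curve $F$
with equation $g^e+\lambda c$ is prime. Since $\Phi$ preserves
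intersection multiplicities of germs, lemma \ref{lem:contact} applies to
$C'$ and $\Phi F$, with $n=e$. So $\Phi F$ has an equation $g'^e+c'h'$
with $h'\in H^0(eG'-C')$. As $\Phi F$ is prime, $h'\ne0$. Hence
$C'\sim eG'$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:linear}]
Let $h\in H^0(dG)$ be nonzero. By symmetry, it is enough to find
$h'\in H^0(dG')$ whose germ corresponds to that of $h$. After dividing by
a power of $g$ and lowering $d$, we may assume that $g$ does not divide
$h$.

Let $S\subset\N$ be a finite set. Take $e\gg0$, put $n=e+d$, and let $C$
be as in lemma \ref{lem:both}. Let $c,c'$ be equations of $C,\Phi C$. The
pencil spanned by $g^n$ and $ch$ has no fixed component. If its general
member were not prime, then by Bertini's theorem every member would be a
sum of at least two numerically equivalent effective divisors. This is
impossible, because one member has the component $C\equiv eG$, and
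$e>n/2$. So, after rescaling $c$, the curve $F$ with equation $g^n+ch$ is
prime. By lemma \ref{lem:contact}, $\Phi F$ has an equation $g'^n+c'h'$
with $h'\in H^0(dG')$.

The germ of $C$ is a sum of two smooth branches, so
$v_p(c)\le2\sum_qn_{pq}$, which is a bound independent of $e$. If $e$ is
large enough, it follows that for all $p\in S$
\[
 v_p(F)=v_p(c)+v_p(h)<n\le v_{\Phi p}(g'^n).
\]
Since $v_{\Phi p}(\Phi F)=v_p(F)$ and $v_{\Phi p}(c')=v_p(c)$, we obtain
\begin{equation}\label{eq:values}
 v_{\Phi p}(h')=v_p(h)\quad\text{for all }p\in S .
\end{equation}

The inequalities $v_{\Phi p}(h')\ge v_p(h)$ define linear subspaces of
the finite dimensional space $H^0(dG')$. So we can choose a finite set
$S\ni O$ such that the inequalities for $p\in S$ imply those for all
$p\in\N$. Let $h'$ satisfy \eqref{eq:values} for this $S$. Along the
chain of any branch $\beta$, the quotient $v_{p_i}(h)/i$ tends to
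$\ord_\beta(h)$, and similarly for $h'$. Hence the germ of $h'$ contains
the image of the germ of $h$. These two germs have the same multiplicity,
so they are equal.
\end{proof}

\paragraph{Correspondence of linear systems implies isomorphism of the fields}

\begin{Lem}\label{lem:field}
There are an isomorphism of fields $\sigma:k\to k'$ and projective
coordinates on $E$ and $E'$ in which $\Phi|_E$ is given by $\sigma$.
\end{Lem}

\begin{proof}
Fix $p\in E$, and choose coordinates in which $p$ is the direction of
$y=0$. Then $v_p(x)=1$ and $v_p(y)=2$. Consider the ideal
\[
 \ia=\{v_O\ge3,\ v_p\ge4\}=(y^3,xy^2,x^2y,x^4).
\]
Its subideals $\m^4$ and $\{v_O\ge3,\ v_p\ge5\}$ have codimensions $3$
and $2$ in $\ia$, and orders $4$ and $3$. Apply corollary \ref{cor:cut}
with $u=2$ and $n=5$. For general $\gamma$, we get a pencil $U_\gamma$
all of whose nonzero elements have $v_O=3$ and $v_p=4$.

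The tangent cone of a nonzero $f\in U_\gamma$ consists of $p$, the
tangent of $\gamma$, and a third direction $t(f)\in E$. The strict
transform of $f$ is smooth at $p$, with some tangent direction
$q(f)\in E_p$. Both $t$ and $q$ come from injective linear maps on
$U_\gamma$. Thus
\[
 \tau_\gamma=q\circ t^{-1}:E\longrightarrow E_p
\]
is a projectivity, which depends algebraically on the jet of $\gamma$. It
sends $p$ to the satellite point of $E_p$, since each of the two
conditions means that $f$ has no term in $x^2y$.

Next fix $t_0\in E\setminus\{p\}$ and a free point $q_0\in E_p$. Let
$\ib\subset\ia$ consist of those $f$ whose cubic term vanishes at $t_0$,
and for which the linear term of $f(x,xy)/x^3$ vanishes at $q_0$. This is
an ideal of order $3$ and of codimension $2$ in $\ia$. By corollary
\ref{cor:cut},
\begin{equation}\label{eq:moves}
 \tau_\gamma(t_0)\ne q_0\quad\text{for general }\gamma .
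\end{equation}

Define $U'\subset H^0(dG')$ by $v_{O'}\ge3$, $v_{\Phi p}\ge4$ and
$(f'\cdot\Phi\gamma)\ge l$. By proposition \ref{pro:linear}, the germs of
its nonzero elements are exactly the images of those of $U_\gamma$. So
the corresponding maps $t'$ and $q'$ come from injective linear maps on
$U'$, and $t'$ is onto $E'$. Therefore
$\Phi\tau_\gamma\Phi^{-1}=q'\circ t'^{-1}$ is a projectivity.

Let $H\subset\PGL(E)$ be the subgroup of those $\tau$ for which
$\Phi\tau\Phi^{-1}$ is a projectivity of $E'$. Fix a general $\gamma_0$.
The elements $\tau_{\gamma_0}^{-1}\tau_\gamma$ lie in $H$. They form an
irreducible family containing the identity, so they generate a closed
connected subgroup. This subgroup fixes $p$, and by \eqref{eq:moves} it
fixes no other point. Hence it contains all the translations of the
affine line $E\setminus\{p\}$. The translation groups of two distinct
points $p$ generate $\PGL(E)$, so $H=\PGL(E)$.

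Choose coordinates in which $\Phi$ fixes $0$, $1$ and $\infty$, and let
$\sigma:k\to k'$ be its restriction. For $a\ne0$, the conjugate of
$x\mapsto x+a$ is an affine map without fixed points, so it is the
translation by $\sigma(a)$. The conjugate of $x\mapsto ax$ fixes $0$ and
$\infty$, so it is the multiplication by $\sigma(a)$. Thus $\sigma$ is
additive and multiplicative.
\end{proof}

From now on we regard $X'$ as a surface over $k$ by means of $\sigma$.
Then $\Phi|_E$ is a projectivity.

\begin{Lem}\label{lem:jets}
For every $N\ge1$, the map $\Phi_N:J_N\to J'_N$ is an isomorphism of
varieties.
\end{Lem}

\begin{proof}
By symmetry, it suffices to show that $\Phi_N$ is a morphism near a given
jet $\beta_0$, which we take to be that of $y=0$. Put $m=N+1$ and
$\ia=\m^m$. Let $\ib\subset\ia$ be the monomial ideal obtained by
omitting $x^m,\dots,x^{m+N-1}$ and $x^{m-1}y$. Corollary \ref{cor:cut},
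with $u=N+1$, gives a space $U=U_\gamma$ of dimension $N+1$ such that
\[
 U\cap\m^{m+1}=0,\qquad U\cap\ib=0 .
\]

Let $U'\subset H^0(dG')$ be defined by the corresponding conditions. By
proposition \ref{pro:linear}, each nonzero $f\in U$ corresponds to an
$f'\in U'$, and every nonzero element of $U'$ has multiplicity $m$.
Tangent cones therefore embed $\P(U)$ and $\P(U')$ linearly in the spaces
of divisors of degree $m$ on $E$ and $E'$. As $\Phi|_E$ is a
projectivity, $[f]\mapsto[f']$ is a morphism.

For a smooth branch $\beta$, the inequality $(f\cdot\beta)\ge m+N$
imposes $N$ linear conditions on $U$, which depend only on the $N$-jet of
$\beta$. Since $U\cap\ib=0$, for $\beta_0$ they have a unique solution up
to scalars, and the tangent of $\beta_0$ is a simple tangent of that
solution. The same then holds for the jets $\beta$ in a neighborhood of
$\beta_0$, and the solution $[f_\beta]$ depends regularly on $\beta$.

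The branch of $f_\beta$ with this simple tangent is smooth and has
$N$-jet $\beta$. So $\Phi_N(\beta)$ is the jet of the branch of
$f'_\beta$ with the corresponding simple tangent. By the implicit
function theorem, it depends regularly on $\beta$.
\end{proof}

\paragraph{Algebraicity on jets implies isomorphism of the surfaces}
O.~Benoist \cite{Ben} proved that, for a smooth surface in projective
space and $i\ge2$, the hypersurfaces of degree $i$ which do not cut out a
prime curve form a closed set of codimension at least $i-1$. So we can
fix $a$ such that $A=aG$ and $A'=aG'$ are very ample, and such that for
all $j\ge1$ the nonprime members of $|jA|$ and $|jA'|$ have codimension
at least $3$.

Put $V_j=H^0(jA)\cap\m$. Let $\Omega_j\subset\P(V_j)$ be the open set of
prime curves which are smooth at $O$. Its complement has codimension at
least $2$.

\begin{Lem}\label{lem:linearmaps}
There are linear isomorphisms $\ell_j:V_j\to V'_j$ such that, for every
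$f\in V_j\setminus\m^2$, the germ of $\ell_j(f)$ is the image under
$\Phi$ of the germ of $f$.
\end{Lem}

\begin{proof}
If $C\in\Omega_j$, then $\Phi C$ is a component of a member of $|jA'|$,
by proposition \ref{pro:linear}. It is equal to that member, because
$\Phi C\equiv jA'$. So $\Phi$ gives a bijection $\Omega_j\to\Omega'_j$.

Its graph is the set of pairs $(C,D')\in\Omega_j\times\P(V'_j)$ such that
$D'$ contains the image of the $N$-jet of $C$ for every $N$. By lemma
\ref{lem:jets}, this set is closed. Its projection to the smooth variety
$\Omega_j$ is proper and bijective, so in characteristic zero it is an
isomorphism. By symmetry, $\Omega_j\to\Omega'_j$ is an isomorphism of
varieties. As the complements have codimension at least $2$, it preserves
$\O(1)$ and its sections. Hence it is induced by a linear isomorphism
$\ell_j$.

The linear terms of $f$ and of $\ell_j(f)$ define the same rational map
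from $\P(V_j)$ to $E\cong E'$, so they vanish on the same subspace. Thus
$\ell_j(f)$ is smooth at $O'$ whenever $f\notin\m^2$. For each $N$, the
$N$-jet of $\ell_j(f)$ and the image of the $N$-jet of $f$ depend
regularly on such $f$. They agree on $\Omega_j$, so they agree for all
such $f$.
\end{proof}

\begin{Lem}\label{lem:iso}
There is an isomorphism $\theta:X\to X'$, with $\theta(O)=O'$ and
$\theta^*A'\sim A$, which agrees with $\Phi$ on smooth branches.
\end{Lem}

\begin{proof}
Let $j\ge2$, $[f]\in\Omega_j$ and $u\in H^0(A)$. If $u(O)\ne0$, then
$\ell_{j+1}(fu)$ and the prime section $\ell_j(f)$ have the same germ. So
\[
 \ell_{j+1}(fu)=\ell_j(f)\,\rho_f(u)
\]
for some $\rho_f(u)\in H^0(A')$. By linearity this holds for all $u$.

If $f_1$, $f_2$ and $f_3=f_1+f_2$ define distinct curves in $\Omega_j$,
then
\[
 \ell_j(f_1)\,(\rho_{f_1}(u)-\rho_{f_3}(u))=
 \ell_j(f_2)\,(\rho_{f_3}(u)-\rho_{f_2}(u)).
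\]
A prime section of $jA'$ cannot divide a nonzero section of $A'$, so both
sides vanish. Comparing with a general $f_2$, we see that $\rho_f$ is a
linear map $\rho_j$ which does not depend on $f$. It is injective, and it
is bijective because $\dim V_1=\dim V'_1$. By linearity,
$\ell_{j+1}(fu)=\ell_j(f)\rho_j(u)$ for all $f\in V_j$.

Computing $\ell_{j+2}(fu_1u_2)$ in two ways gives
$\rho_j(u_1)\rho_{j+1}(u_2)=\rho_j(u_2)\rho_{j+1}(u_1)$. So the rational
function $\rho_{j+1}(u)/\rho_j(u)$ does not depend on $u$. Multiplication
by it preserves $H^0(A')$, hence it is constant. Rescaling the $\ell_j$
successively, we may assume that all the $\rho_j$ are equal to one map
$\rho$. For every form $P$ of degree $i$ we then have
\begin{equation}\label{eq:ring}
 \ell_{2+i}\bigl(f\,P(u_1,\dots,u_r)\bigr)=
 \ell_2(f)\,P(\rho u_1,\dots,\rho u_r),\qquad f\in V_2 .
\end{equation}
Thus $\rho$ identifies the homogeneous ideals of $X$ and $X'$ in the
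embeddings given by $A$ and $A'$. This defines $\theta$. We use it to
identify $X'$ with $X$, so that $\rho$ is the identity.

For $f_1,f_2\in V_1$ and $u_1,u_2\in H^0(A)$, formula \eqref{eq:ring}
gives $\ell_2(f_1u_1)f_2u_2=\ell_2(f_2u_2)f_1u_1$. So $\ell_2$ acts on
$V_1\cdot H^0(A)$ as multiplication by a rational function. These
sections have no common zero other than $O$. Hence this function has no
poles, and it is a constant. It follows that $O'=O$. By \eqref{eq:ring}
again, $\ell_j$ is a scalar on $V_1\cdot H^0(A)^{j-1}$ for all $j\ge2$.
Every jet of a smooth branch is realized in one of these spaces, so by
lemma \ref{lem:linearmaps} it is fixed by $\Phi$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{teo:main}]
We keep the identification of $X'$ with $X$. Since $A\equiv abL$ and
$A'\equiv abL'$, we have $L\equiv L'$. It remains to see that $\Phi$
fixes every $p\in\N$.

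Choose a branch $\beta$ through $p$. If it is smooth, it is fixed, and so
is $p$. Otherwise, choose a smooth branch $\gamma$ transverse to $\beta$.
For $j\gg0$, take a general section of $jA$ which agrees with an equation
of $\beta+\gamma$ modulo a high power of $\m$. It defines a prime curve
$C$ with exactly two branches at $O$, one smooth, and the other singular
and passing through $p$. The curves $C$ and $\Phi C$ share the smooth
branch, so they are equal. Hence $\Phi$ fixes the singular branch, and
therefore it fixes $p$.

For uniqueness, consider an automorphism of the scheme $X$ which fixes
every point of $\N$. It acts trivially on the points of $E$, so it is
$k$-linear. It fixes every branch, hence every prime curve through $O$.
The prime curves through $O$ and another closed point have no third point
in common. So the automorphism fixes all closed points, and it is the
identity.
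\end{proof}

\paragraph{Bodies of single flags do not imply isomorphism}

\begin{proof}[Proof of theorem \ref{teo:single}]
Let $k_0\subset\CC$ be a countable algebraically closed field over which
$X$, $L$ and $O$ are defined, and choose a coordinate on $E$ defined over
$k_0$. Take distinct points $t_1,t_2\in E$ that are transcendental over
$k_0$. There is a $\sigma\in\operatorname{Aut}(\CC/k_0)$ whose action on
the scheme $X$ sends $t_1$ to $t_2$. This action fixes $L$ and $O$, so it
preserves order, proximity and \NO bodies.

Let $\Phi$ act as $\sigma$ on the points $p\ge t_1$, as $\sigma^{-1}$ on
the points $p\ge t_2$, and as the identity on all other points. On each
chain, $\Phi$ agrees with one of these three automorphisms. So it
preserves order, proximity and the body of every flag $(E_p,q)$.

On $E$, the map $\Phi$ is a transposition. An automorphism of the scheme
$X$ inducing it would act on $E$ semilinearly and would fix $0$, $1$ and
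$\infty$. It would thus be given by an automorphism of $\CC$ that moves
exactly two elements, and there is no such automorphism.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BS} M.~Beltrametti, A.~J.~Sommese, \emph{Zero cycles and $k$-th
order embeddings of smooth projective surfaces}, in: Problems in the
theory of surfaces and their classification (Cortona, 1988), Sympos.
Math. XXXII, Academic Press, 1991, 33--48.

\bibitem{Ben} O.~Benoist, \emph{Le th\'eor\`eme de Bertini en famille},
Bull. Soc. Math. France 139 (2011); arXiv:0911.1118.

\bibitem{BT} F.~Bogomolov, Yu.~Tschinkel, \emph{Reconstruction of
function fields}, Geom. Funct. Anal. 18 (2008).

\bibitem{BJ} S.~Boucksom, M.~Jonsson, \emph{A non-Archimedean approach to
K-stability, I: Metric geometry of spaces of test configurations and
valuations}, arXiv:2107.11221.

\bibitem{Cas} E.~Casas-Alvero, \emph{Singularities of plane curves},
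London Math. Soc. Lecture Note Ser. 276, Cambridge University Press,
2000.

\bibitem{CPW} S.~R.~Choi, J.~Park, J.~Won, \emph{Local numerical
equivalences and Okounkov bodies in higher dimensions}, Michigan Math. J.
71 (2022).

\bibitem{CFKLRS} C.~Ciliberto, M.~Farnik, A.~K\"uronya, V.~Lozovanu,
J.~Ro\'e, C.~Shramov, \emph{Newton--Okounkov bodies sprouting on the
valuative tree}, Rend. Circ. Mat. Palermo (2) 66 (2017).

\bibitem{CM} C.~Ciliberto, R.~Miranda, \emph{Interpolation on curvilinear
schemes}, J. Algebra 203 (1998).

\bibitem{FJ} C.~Favre, M.~Jonsson, \emph{The valuative tree}, Lecture
Notes in Math. 1853, Springer, 2004.

\bibitem{Jow} S.-Y.~Jow, \emph{Okounkov bodies and restricted volumes
along very general curves}, Adv. Math. 223 (2010).

\bibitem{KK} K.~Kaveh, A.~G.~Khovanskii, \emph{Newton--Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory},
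Ann. of Math. 176 (2012).

\bibitem{KLOS} J.~Koll\'ar, M.~Lieblich, M.~Olsson, W.~Sawin,
\emph{Topological reconstruction theorems for varieties},
arXiv:2003.04847.

\bibitem{KL} A.~K\"uronya, V.~Lozovanu, \emph{Local positivity of linear
series on surfaces}, Algebra Number Theory 12 (2018).

\bibitem{LM} R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Convex bodies
associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Roe} J.~Ro\'e, \emph{Local positivity in terms of
Newton--Okounkov bodies}, Adv. Math. 301 (2016).

\bibitem{Xu} G.~Xu, \emph{Curves in $\P^2$ and symplectic packings},
Math. Ann. 299 (1994).

\bibitem{Yu} Y.~Yu, \emph{Newton--Okounkov polygons determine the Picard
number}, arXiv:2612.43814.

\end{thebibliography}

\end{document}
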